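\documentclass[12pt,leqno,fleqn]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Hilbert transform and $L^1(Mw)$]{A short proof that the Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Reguera and Thiele that
$$\sup_{t>0} t\, w\{x\in\R: |Hf(x)|>t\}\le C\int |f(x)|\, Mw(x)\, dx$$
fails for every constant $C$. It consists of one rescaling step and the
divergence of the harmonic series. The same step recovers the known
logarithmic lower bounds for Orlicz maximal functions and for $A_1$ weights.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

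Fefferman and Stein \cite{FS} proved that the Hardy--Littlewood maximal
operator $M$ maps $L^1(Mw)$ to $L^{1,\infty}(w)$, with a bound independent of
the weight $w$. Muckenhoupt and Wheeden conjectured the same for the Hilbert
transform $H$. Reguera \cite{R} refuted a dyadic version of the conjecture, and
Reguera and Thiele \cite{RT} refuted the conjecture itself. The purpose of this
note is to give a short proof of their theorem.

Weights are non-negative and locally integrable, and $w(E)=\int_E w$. We use
$$Hf(x)=p.v.\int\frac{f(y)}{x-y}\,dy,\qquad
Mw(x)=\sup_{I\ni x}\frac{w(I)}{|I|},$$
where $I$ runs over intervals. The sign and normalization of $H$ do not affect
the result.

\begin{theorem}[Reguera--Thiele]\label{main}
Given $C>0$, one can find a weight $w$ on $\R$ and a bounded function $f$ of
compact support with
$$w\{x\in\R: |Hf(x)|>1\}> C\int |f(x)|\,Mw(x)\,dx .$$
\end{theorem}

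The proof in \cite{RT} passes to a weighted $L^2$ inequality by the
extrapolation argument of \cite{CUP} and then dualizes. The dual inequality is
refuted with a measure built on infinitely many scales, where signs are chosen
recursively to keep the scales from cancelling. We work with the weak type
inequality itself and need none of these steps.

Call a pair $(f,w)$ of bounded measurable functions {\it admissible} if they
have disjoint compact supports in $[0,1]$ and
$$0\le f\le 1,\qquad w\ge 0,\qquad \int w=1,\qquad
Hf>1 \text{ on the support of } w .$$
Its {\it cost} is the finite number $c(f,w)=\int f\,Mw$. An example is
\begin{equation}\label{start}
f=1_{[0,2/3]},\qquad w=6\cdot 1_{[5/6,1]},
\end{equation}
since $Hf(x)=\log\frac{x}{x-2/3}\ge\log 3$ on $[5/6,1]$. Every admissible pair
has $w\{|Hf|>1\}=1$, so Theorem \ref{main} follows from:

\begin{proposition}\label{zero}
The infimum $\gamma$ of the costs of admissible pairs is zero.
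\end{proposition}

This in turn follows from a way of making new pairs out of old ones.

\begin{proposition}\label{step}
Let $N\ge1$ be an integer and $s_N=\sum_{j=1}^N\frac1{j+2}$. For every
admissible pair $(f,w)$ there is an admissible pair $(F,W)$ with
\begin{equation}\label{gain}
N\,c(F,W)\le 2+(N-s_N)\,c(f,w).
\end{equation}
\end{proposition}

Indeed, letting $c(f,w)$ tend to $\gamma$ gives
$N\gamma\le 2+(N-s_N)\gamma$, that is, $\gamma\le 2/s_N$. Since
$s_N\to\infty$, we have $\gamma=0$.

The geometry behind Proposition \ref{step} comes from \cite{RT}: an interval
next to a long row of equal masses produces a harmonic sum in the Hilbert
transform, while the maximal function stays bounded. What we add is to place a
small copy of a pair $(f,w)$ at each mass, and to use the harmonic sum to
reduce the amplitudes of the copies of $f$. Deriving an inequality for an
extremal quantity by gluing rescaled examples is a standard idea of the Bellman
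function method, which was applied to this circle of problems in \cite{NRVV}.
Direct examples for related weak type estimates are due to Os\k{e}kowski; see
\cite{O} for the dyadic square function, and the account in \cite{RR} for the
dual Muckenhoupt--Wheeden estimate.

\section{Proof of Proposition \ref{step}}

Both admissibility and cost behave well under the change of variables
\begin{equation}\label{scale}
f(x)\mapsto f\Big(\frac{x-b}{r}\Big),\qquad
w(x)\mapsto \frac1r\,w\Big(\frac{x-b}{r}\Big)\qquad (r>0,\ b\in\R).
\end{equation}
Namely, since $H$ and $M$ commute with translations and dilations, it preserves
$\int w$, $\int f\,Mw$, and the inequality $Hf>1$ on the support of $w$.

Put $\eps=1/(30N^3)$. For $1\le j\le N$ let $(f_j,w_j)$ be the image of $(f,w)$
under (\ref{scale}) with $b=j$ and $r=\eps$. This copy is supported in
$I_j=[j,j+\eps]$. Define
$$g=1_{[-1,0]},\qquad a_j=1-\frac1{j+2},\qquad
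F=g+\sum_{j=1}^N a_jf_j,\qquad W=\frac1N\sum_{j=1}^N w_j .$$

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(120,24)
\put(0,7){\line(1,0){120}}
\put(5,7){\framebox(16,8){$g$}}
\multiput(37,7)(16,0){3}{\rule{1.2mm}{8mm}}
\put(108,7){\rule{1.2mm}{8mm}}
\put(86,10){$\cdots$}
\put(1,2){$-1$}
\put(20,2){$0$}
\put(36,2){$1$}
\put(52,2){$2$}
\put(68,2){$3$}
\put(106,2){$N$}
\put(36,18){$I_1$}
\put(52,18){$I_2$}
\put(68,18){$I_3$}
\put(106,18){$I_N$}
\end{picture}
\end{center}

The functions $F$ and $W$ have disjoint compact supports in $[-1,N+1]$, with
$0\le F\le1$ and $\int W=1$. The intervals $I_j$ are at distance at least $1/2$
from each other. As $\int f_i\le\eps$ and $\int w_i=1$, it follows that
\begin{equation}\label{far}
|Hf_i|\le 2\eps\quad\text{and}\quad Mw_i\le 2\qquad\text{on } I_j,\quad i\ne j .
\end{equation}

We first check that $HF>1$ on the support of $W$. For $x$ in the support of
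$w_j$ we have $Hf_j(x)>1$ and $Hg(x)\ge 1/(x+1)\ge 1/(j+3/2)$. With (\ref{far})
this gives
$$HF(x)>\frac1{j+3/2}+a_j-2N\eps
=1+\frac1{(2j+3)(j+2)}-\frac1{15N^2}\ge 1 .$$

Next we estimate the cost. An interval which meets $[-1,0]$ and exactly $m$ of
the intervals $I_j$ has length at least $m$, and $W$ gives it mass at most
$m/N$. Hence $N\,MW\le 1$ on $[-1,0]$. On $I_j$ we have $N\,MW\le Mw_j+2N$ by
(\ref{far}). Therefore
$$N\int F\,MW\le 1+\sum_{j=1}^N a_j\big(c(f,w)+2N\eps\big)
\le 2+(N-s_N)\,c(f,w).$$
Moving $[-1,N+1]$ onto $[0,1]$ by (\ref{scale}) turns $(F,W)$ into an
admissible pair satisfying (\ref{gain}). Proposition \ref{step} is proved, and
with it Theorem \ref{main}. \qed

\section{Remarks}

\subsection{More general kernels}
Let $K$ be real, continuous and not identically zero on $\R^d\setminus\{0\}$,
and suppose $K(\lambda x)=\lambda^{-d}K(x)$ for one fixed $\lambda>1$. Then
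Theorem \ref{main} holds for any operator $T$ with $Tf=K*f$ off the support of
$f$. This includes the Riesz transforms, for which the result is due to Criado
and Soria \cite{CS}, and the kernels $\mathrm{Re}(|x|^{-1+i\alpha})$,
$\alpha\ne0$, mentioned in \cite{RT}.

To see this, change the sign of $K$ if necessary and take a ball $B$ whose
closed concentric double lies in $\{x\neq 0:K(x)>0\}$. Let $g$ be the indicator
of the unit ball. For large $n$, the number of points $j\in\Z^d\cap\lambda^nB$
is comparable to $\lambda^{nd}$, and at each of them $Tg(j)$ is comparable to
$\lambda^{-nd}$. So there is a set $\Lambda\subset\Z^d$ on which $|j|\ge3$ and
$0<Tg(j)<1$, and for which $\sum_{j\in\Lambda}Tg(j)=\infty$.

Define admissibility with $T$ in place of $H$, allowing any bounded $f\ge0$ and
any disjoint compact supports. A large multiple of $g$, together with a weight
concentrated near a point of $\Lambda$, is an admissible pair. Given any
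admissible pair and $N$ points $j\in\Lambda$, form $(F,W)$ as above, with
$a_j=1-Tg(j)/2$ and with copies of scale $\eps=\lambda^{-m}$ normalized by
$\int w_j=1$. Let $m\to\infty$. On the support of $w_j$ we have
$Tg=Tg(j)+o(1)$ and $Tf_i=o(1)$ for $i\ne j$, so $(F,W)$ is eventually
admissible. Also $\int f_j\,Mw_i=o(1)$ for $i\ne j$, and counting lattice
points bounds $N\,MW$ on the unit ball by a dimensional constant. As before,
$\gamma\sum_j Tg(j)$ is at most a dimensional constant, and hence $\gamma=0$.

\subsection{Explicit weights in Theorem \ref{main}}\label{explicit}
Fix a large $N$ and apply the construction of Section 2 exactly $N$ times,
starting from the pair (\ref{start}), whose cost is at most $4$. By
(\ref{gain}) the resulting pair $(f,w)$ satisfies
\begin{equation}\label{cost}
\int f\,Mw\le \frac2{s_N}+4\Big(1-\frac{s_N}N\Big)^N\le\frac6{s_N}
\le\frac{12}{\log N}.
\end{equation}
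Each step multiplies the height of the weight by $(N+2)/(N\eps)$. Thus
$w=1_E/|E|$, where $E$ is a union of $N^N$ disjoint intervals of equal length
and
\begin{equation}\label{size}
|E|^{-1}=6\big(30N^2(N+2)\big)^N\le L:=e^{N^2}.
\end{equation}
In particular, the weight in Theorem \ref{main} can be the indicator of a finite
stage of a self-similar Cantor set.

For a Young function $\Phi$, let $M_\Phi w(x)$ be the supremum, over $I\ni x$,
of the infimum of all $\tau>0$ with $\int_I\Phi(w/\tau)\le|I|$. By convexity
$\Phi(u)\le u\,\Phi(L)/L$ for $0\le u\le L$. Since $w\le L$, and $Mw\ge1$ on
$[0,1]$, we obtain
$$M_\Phi w\le\max\big(1,\Phi(L)/L\big)\,Mw\qquad\text{on }[0,1].$$
If $\Phi(u)=o(u\log\log u)$, then $\Phi(L)/L=o(\log N)$, and (\ref{cost}) shows
that $\int f\,M_\Phi w\to0$. So Theorem \ref{main} remains true with $M_\Phi w$
in place of $Mw$. This is the theorem of Caldarelli, Lerner and Ombrosi
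\cite{CLO}, who proved it with the weight of \cite{RT} and extrapolation.

\subsection{$A_1$ weights}
Write $\|v\|_{A_1}=\|Mv/v\|_\infty$. Lerner, Ombrosi and P\'erez \cite{LOP}
bounded the norm of $H$ from $L^1(v)$ to $L^{1,\infty}(v)$ by a constant times
$\|v\|_{A_1}\log(e+\|v\|_{A_1})$. Whether the logarithm can be removed was left
open in \cite{RT}. It cannot \cite{NRVV}, and Lerner, Nazarov and Ombrosi
\cite{LNO} showed that the bound is sharp. Their result also follows from the
pair of Section \ref{explicit}.

We use the theorem of Coifman and Rochberg \cite{CR} in its usual quantitative
form: for a nonzero finite positive measure $\mu$ and $0<\delta<1$,
$$\|(M\mu)^{1-\delta}\|_{A_1}\le C_0/\delta$$
with an absolute constant $C_0$. Let $\mu$ place the mass $m=N^{-N}$ at the
midpoint of each component of $E$, and put $\delta=N^{-2}$ and
$v=(M\mu)^{1-\delta}$. Close to a midpoint $z$ we have
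$v(x)=(m/|x-z|)^{1-\delta}$, whose average between $z$ and $x$ is $v(x)/\delta$.
Thus
$$N^2\le\|v\|_{A_1}\le C_0N^2 .$$

An interval containing a point outside $E$ and the midpoint of a component
contains half of that component. Hence $M\mu\le2Mw$ outside $E$. As $M\mu\ge1$
on $[0,1]$, we get $v\le 2Mw$ on the support of $f$, and (\ref{cost}) gives
$\int fv\le 24/\log N$. On the other hand, each component has length $m|E|$, and
$M\mu(x)\ge m/|x-z|$ for its midpoint $z$. By (\ref{size}),
$$v(E)\ge\frac2m\int_0^{m|E|/2}\Big(\frac mr\Big)^{1-\delta}dr
=\frac2\delta\Big(\frac{|E|}2\Big)^{\delta}\ge\frac{N^2}e .$$
Since $Hf>1$ on $E$, we conclude with an absolute constant $c_0>0$ that
$$\frac{v\{|Hf|>1\}}{\int fv}\ge\frac{N^2\log N}{24e}
\ge c_0\,\|v\|_{A_1}\log(e+\|v\|_{A_1}).$$

\end{document}
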